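\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\sX}{\mathscr X}
\newcommand{\sP}{\mathscr P}
\newcommand{\sM}{\mathscr M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

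\begin{document}
\title{The Lau group scheme and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A versal family of $n$-truncated Barsotti-Tate groups over $\BZ_p$ is smooth over the stack of all such groups, so its nearby cycles come from that stack. We prove that in the second statement versality can be replaced by a much weaker condition involving the Lau group scheme. For $n=1$ the result says that a family is universally locally acyclic over the stack as soon as the image of its Kodaira-Spencer map generates the Lau group scheme.

The theorem holds for a class of stacks containing the ``Shimurian'' stacks $\BT_n^{G,\mu}$. We apply it to the moduli space of curves with full level $p^n$ structure.

To define the Lau group scheme in this generality, we prove an optimal version, over an arbitrary ring, of Cartier's theorem on the smoothness of group schemes.
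\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A prime $p$ and an integer $n\ge1$ are fixed once and for all. The letter $k$ denotes an algebraically closed field of characteristic $p$, and $\Lambda$ denotes $\BZ/\ell^m\BZ$ for a prime $\ell\ne p$.

\subsection{Theorems of Grothendieck, Lau, and Drinfeld}
Let $\BT_n^{d,d'}$ be the stack over $\BZ_p$ formed by $n$-truncated Barsotti-Tate groups of height $d$ and dimension $d'$. Grothendieck proved that it is smooth \cite{Il}. Its generic fiber is the classifying stack of $GL(d,\BZ/p^n\BZ)$, so every representation of this finite group has a complex of nearby cycles, which lives on the special fiber.

A \emph{versal} family is smooth over the stack, so its nearby cycles are pulled back from the stack. For this reason the bad reduction of a Shimura variety at level $p^n$ can be studied in terms of $p$-divisible groups alone (cf.\ \cite{Sc}). But a versal family has at least $d'(d-d')$ parameters, and natural families often have far fewer. Jacobians are the basic example.

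On the other hand, E.~Lau \cite{L13} showed that $\BT_n^{d,d'}\otimes\BF_p$ is a gerbe over the stack of truncated displays. V.~Drinfeld \cite{Dr} described the band and called it the \emph{Lau group scheme}. According to \cite[Thms.~4.2.2 and 4.4.2]{Dr}, its fiber at a group $G$ is the kernel of the Frobenius $F^n$ on $\Aut G$, and its restricted Lie algebra is $\Lie G\otimes\Lie G^*$. Note that the same space is the target of the Kodaira-Spencer map. Versality uses only the linear structure of this space. We show that for vanishing cycles one can also use the $p$-operation.

\subsection{Main result}
Let $G$ be an $n$-truncated Barsotti-Tate group over a smooth $\BZ_p$-scheme $S$, and let $x\in S(k)$. Put $\fg=\Lie G_x\otimes\Lie G_x^*$, and let $\kappa:T_xS\to\fg$ be the Kodaira-Spencer map. Define a $p^{-1}$-linear operator $C$ on $\fg^*$ by
\begin{equation}\label{e:C}
\langle C\vartheta,v\rangle^p=\langle\vartheta,v^{[p]}\rangle .
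\end{equation}

\begin{thm}\label{t:intro}
Suppose that $C^{n-1}\vartheta$ and $C^n\vartheta$ are linearly independent for every nonzero $\vartheta\in\fg^*$ annihilating the image of $\kappa$. Then the morphism $S\to\BT_n^{d,d'}$ is universally locally acyclic near $x$. In particular, the cover of $S\otimes\BQ_p$ trivializing $G$ has the same nearby cycles over $x$ as the corresponding cover of a versal deformation of $G_x$.
\end{thm}

If $n=1$ the hypothesis means that \emph{the image of $\kappa$ generates the Lau group scheme}. At an ordinary point one parameter is enough, for all $n$ at once. Theorem~\ref{t:intro} is a particular case of Theorem~\ref{t:main}, which treats all \emph{stacks of level $n$} in the sense of \S\ref{ss:level}. Among them are the stacks $\BT_n^{G,\mu}$ of \cite{GM,MY}.

\subsection{An application to curves}
Let $p>2$ and $g\ge2$. Let $\sP_n$ be the stack of principally quasi-polarized $n$-truncated Barsotti-Tate groups of height $2g$. The $p^n$-torsion of the Jacobian defines a morphism $\sM_g\to\sP_n$ over $\BZ_p$. If $g\ge4$ then $3g-3<g(g+1)/2$, so this morphism is not smooth at any point of characteristic $p$.

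\begin{thm}\label{t:curves}
The morphism $\sM_g\to\sP_n$ is universally locally acyclic near a curve $X\in\sM_g(k)$ in each of the following cases:

(i) $n=1$, and $X$ has $a$-number $\le1$ and $p$-rank $\le2$;

(ii) $n=1$, and $X$ has $a$-number $\le1$ and is generic in a component of a $p$-rank stratum;

(iii) $n$ is arbitrary, and $X$ is generic in a component of the stratum of $p$-rank $g$ or $g-1$.
\end{thm}

Thus over these curves, $\sM_g$ with full level $p^n$ structure has the same nearby cycles as the Siegel modular variety of that level.

\subsection{Why the Lau group scheme exists}
A group scheme over an $\BF_p$-scheme is called \emph{$n$-smooth} if, as a pointed scheme, it is locally given by the equations $x_1^{p^n}=\dots=x_r^{p^n}=0$ in an affine $r$-space. Drinfeld deduced from Lau's theorem that the Lau group scheme is $n$-smooth, and Lau \cite{L25} proved Drinfeld's conjecture that $\BT_n^{G,\mu}\otimes\BF_p$ is a gerbe of the same kind. The next theorem shows that such a gerbe exists for a reason unrelated to Dieudonn\'e theory.

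\begin{thm}\label{t:gerbe}
Let $\sX$ be an algebraic stack with affine diagonal, flat and locally of finite type over $\BZ/p^n\BZ$. Suppose that the conormal sheaf of the unit section of its inertia is locally free. Then the kernel of $F^n$ on the inertia of $\sX\otimes\BF_p$ is $n$-smooth, and $\sX\otimes\BF_p$ is a gerbe over an algebraic stack with this kernel as relative inertia.
\end{thm}

We denote the kernel by $\Lau_n(\sX)$. Theorem~\ref{t:gerbe} follows from Theorem~\ref{t:Cartier}, which extends Cartier's smoothness theorem to group schemes over any ring.

\subsection{Earlier work and limitations}
For a $\mu_p$-torsor $z^p=u$ over a relative curve, the relation between vanishing cycles and zeros of $du/u$ is classical \cite{Kato,Ra}. Our theorem for the stack $B\mu_p$ is of this type. T.~Saito \cite{Sa} introduced micro-supports in mixed characteristic (see also \cite{SS}). We do not use that theory, but our hypothesis plays the role of an explicit non-characteristic condition. The passage from a complete intersection to its family of hypersurfaces (Lemma~\ref{l:Cayley}) is the Cayley trick; it is close to the use of the Radon transform in \cite{Be}. Lemma~\ref{l:ghost} is well known in de Rham-Witt theory. The proof of Theorem~\ref{t:Cartier} refines the classical observation that the lowest term of an equation of a group is primitive.

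The condition of Theorem~\ref{t:intro} is only proved to be sufficient, although \S\ref{ss:examples} shows that no part of it can simply be dropped. It never holds for $\sM_g$ at a curve of $a$-number $\ge4$. We do not prove Drinfeld's conjecture \cite[Appendix~D]{Dr} on sheared Witt vectors.

\subsection{Organization}
In \S\ref{s:Cartier} we prove Theorem~\ref{t:gerbe}.

In \S\ref{s:level} we define stacks of level $n$ and express the $p$-operation on their Lie algebras through the Cartier operator.

In \S\ref{s:main} we state the main theorem. In \S\ref{s:deducing} it is reduced to a proposition on hypersurfaces, which is proved in \S\ref{s:key}.

In \S\ref{s:curves} we prove Theorem~\ref{t:curves}.

\section{Cartier's theorem over an arbitrary ring}\label{s:Cartier}
\subsection{The ideal $\fb$}
Let $R$ be any ring and $x=(x_1,\dots,x_r)$. For a multi-index $I$ put
\[
c(I):=\lcm(1,2,\dots,\max_iI_i),\qquad c(0):=1 .
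\]
Let $\fb(x)\subset R[[x]]$ consist of the series $\sum a_Ix^I$ with $c(I)a_I=0$ for all $I$. This is an ideal, closed in the $x$-adic topology.

\begin{lem}\label{l:b}
Substituting for the $x_i$ arbitrary series in $y=(y_1,\dots,y_s)$ without constant term maps $\fb(x)$ to $\fb(y)$.
\end{lem}

\begin{proof}
By the chain rule, it is enough to show that $\fb(x)$ is topologically generated by the series $f$ with $f(0)=0$ and $df=0$. The coefficient of $x^I$ in such an $f$ is killed by every $I_i$, so $f\in\fb(x)$. Conversely, if $c(I)a=0$ then $a$ is a sum of elements $a_q$ with $qa_q=0$, where $q$ runs through prime powers $\le\max I_i$. For a suitable $i$ the term $a_qx^I$ is a multiple of $a_qx_i^q$, and $d(a_qx_i^q)=0$.
\end{proof}

\subsection{The theorem}
Let $G$ be an affine group scheme of finite type over $R$, not necessarily flat. Suppose that the conormal module $\omega_G$ of the unit section is free. Lifting a basis of $\omega_G$, we write the completion of $\cO(G)$ along the unit section as $R[[x]]/J$, where $J\subset(x)^2$.

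\begin{thm}\label{t:Cartier}
One has $J\subset\fb(x)$.
\end{thm}

\begin{proof}
Otherwise let $m\ge2$ be the least integer such that for some $f\in J$ the homogeneous component $f_m=\sum a_Ix^I$ is not in $\fb(x)$. Lift the group law to a tuple of series $\mu(x,y)=x+y+\cdots$. Then $f(\mu(x,y))$ belongs to the closed ideal generated by $J(x)$ and $J(y)$.

Let us work modulo $\fb(x,y)+(x,y)^{m+1}$. By minimality of $m$, every element of the above closed ideal is congruent to the sum of a form in $x$ and a form in $y$. By minimality and Lemma~\ref{l:b}, $f(\mu(x,y))\equiv f_m(x+y)$. So the terms of $f_m(x+y)$ involving both $x$ and $y$ lie in $\fb(x,y)$.

If $I$ has at least two nonzero entries, write $I=K+L$ with $K,L$ nonzero and disjointly supported. The coefficient of $x^Ky^L$ in $f_m(x+y)$ is $a_I$, so $c(I)a_I=0$. If $x^I=x_i^m$, we get
\[
\lcm(1,\dots,m-1)\binom mj a_I=0\quad\text{for }0<j<m .
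\]
The greatest common divisor of these binomial coefficients is $q$ if $m$ is a power of a prime $q$, and is $1$ otherwise. So again $c(I)a_I=0$. Thus $f_m\in\fb(x)$, a contradiction.
\end{proof}

\subsubsection{Remarks}
(i) If $R\supset\BQ$ then $\fb=0$, and we get Cartier's theorem. If $R\supset\BF_p$ then $\fb=(x_1^p,\dots,x_r^p)$, and we get the structure of groups of height one \cite[Exp.~VIIA, 7.4]{SGA3}.

(ii) The theorem is optimal for every $R$: by Lemma~\ref{l:b}, the ideal $\fb(x)\cap R[x]$ defines a subgroup of $\BG_a^r$, and its conormal module is free of rank $r$.

\subsection{Proof of Theorem~\ref{t:gerbe}}
Let $G$ be the pullback of the inertia to a small affine scheme $\Spec R$ smooth over $\sX$. Then $R$ is flat over $\BZ/p^n\BZ$, and we can assume that $\omega_G$ is free. If all $I_i$ are less than $p^n$ then $p^n\nmid c(I)$, so $c(I)a=0$ implies $a\in pR$. By Theorem~\ref{t:Cartier}, $J\subset(p,x_1^{p^n},\dots,x_r^{p^n})$. The augmentation ideal of $\cO(G)$ is finitely generated, hence nilpotent on the kernel of $F^n$. So the coordinate ring of this kernel is
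\[
R[[x]]/(J,p,x_1^{p^n},\dots,x_r^{p^n})=(R/pR)[x]/(x_1^{p^n},\dots,x_r^{p^n}).
\]
This proves $n$-smoothness. The gerbe is the rigidification along this flat subgroup of the inertia \cite[Thm.~A.1]{AOV}. \qed

\section{Stacks of level $n$}\label{s:level}
\subsection{Definition and examples}\label{ss:level}
\subsubsection{Definition}
Let $\sX$ be a smooth algebraic stack over $\BZ_p$ with affine diagonal. We say that $\sX$ has \emph{level $n$} and \emph{rank $N$} if for every $k$, its tangent complex at each $W(k)$-point is quasi-isomorphic to $W_n(k)^N$ placed in degree $0$.

\subsubsection{Charts}\label{sss:charts}
Let $T\to\sX$ be smooth, with $T$ affine. We get a groupoid $\Gamma=T\times_\sX T$ with source $s$, target $t$, and unit $e$. Let $\fa$ be the pullback via $e$ of the relative tangent bundle of $s$, and let $\rho$ be the map from $\fa$ to the tangent bundle of $T$ induced by $dt$. The two-term complex $\rho$ represents the tangent complex of $\sX$. We call $T$ a \emph{chart} if $\rho=p^n\rho'$ for an isomorphism $\rho'$.

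If $\sX$ has level $n$ then $\sX\otimes\BF_p$ is covered by charts. Indeed, take a closed point of the special fiber of any atlas, and pass through it a smooth affine subscheme $T$ whose tangent space is complementary to the image of $\rho$. Near this point $T$ is smooth over $\sX$, and its own $\rho$ is an $N\times N$ matrix. At each $W(\bar\BF_p)$-point this matrix has cokernel $W_n(\bar\BF_p)^N$. So it is divisible by $p^n$, and the quotient is invertible along the special fiber.

It follows that $\sX\otimes\BZ/p^n\BZ$ satisfies the conditions of Theorem~\ref{t:gerbe}. So $\Lau_n(\sX)$ is defined.

\subsubsection{The Bockstein isomorphism}\label{sss:Bockstein}
For $x\in\sX(k)$ let $\fg_x:=\Lie(\Aut x)=\Lie\Lau_n(\sX)_x$, and let $T_x\sX$ be the space of first order deformations of $x$. A lift of $x$ to $W(k)$ has a tangent complex $M\simeq W_n(k)^N$, and $\fg_x=M[p]$, $T_x\sX=M/pM$. Multiplication by $p^{n-1}$ gives an isomorphism $\beta:T_x\sX\to\fg_x$. In a chart $\beta$ is inverse to $\rho'$, so it does not depend on the lift.

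\subsubsection{Barsotti-Tate groups}\label{sss:BT}
The stack $\BT_n^{d,d'}$ has level $n$ and rank $N=d'(d-d')$. To see this, let $G$ be a $W(k)$-point of it. The kernel of $\rho$ modulo $p^m$ is the Lie algebra of $\Aut(G\otimes W_m(k))$. It is killed by $p^n$ for all $m$ because so is $G$. For $m=n$ it equals $\Lie G\otimes\Lie G^*$, which is free of rank $N$. Finally, $\rho$ is surjective after inverting $p$ since \'etale group schemes have no deformations. So $\rho$ is injective with cokernel $W_n(k)^N$.

Here both $T_x\sX$ and $\fg_x$ identify with $\Lie G_x\otimes\Lie G_x^*$, by \cite[Thm.~4.4]{Il} and \cite[Thm.~4.4.2]{Dr} respectively. So $\beta$ becomes an automorphism of a vector bundle on $\sX\otimes\bar\BF_p$. \emph{It is a constant scalar.} Indeed, the ordinary locus is dense and has a single geometric point, whose automorphism group acts on the fiber through an absolutely irreducible representation of $GL(d',\BF_p)\times GL(d-d',\BF_p)$.

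\subsubsection{Other examples}\label{sss:other}
(i) For $p>2$ the stack $\sP_n$ is the stack of fixed points of the duality involution on $\BT_n^{2g,g}$ (cf.\ \cite{We}). So it is smooth, and its tangent complex is obtained by taking invariants. It has level $n$, and $\fg_x$ is the space of symmetric tensors in $\Lie G_x\otimes\Lie G_x$.

(ii) Let $G$ be reductive and $\mu$ minuscule, with parabolic $P$. The stack $\BT_n^{G,\mu}$, in the algebraic form of \cite[\S4.1]{MY}, has level $n$: by \cite[Thms.~D and G]{GM}, its tangent complex is a twist of $(\Lie G/\Lie P)\otimes^L\BZ/p^n\BZ$.

(iii) If $G$ is an $n$-truncated Barsotti-Tate group over $\BZ_p$ then its classifying stack has level $n$. So does the quotient of $\BA^1$ by the action $u\mapsto u+p^nw$ of $\BG_a$.

\subsection{Functions whose differential is divisible by $p^n$}
Let $A=W(A_0)$, where $A_0$ is a perfect $\BF_p$-algebra, and let $Z$ be a smooth affine $A$-scheme. We write $C$ for the Cartier operator on closed $1$-forms on $Z\otimes A_0$, and $w_n(g)=\sum_{j=0}^np^jg_j^{p^{n-j}}$ for the ghost component of a Witt vector $g=(g_0,\dots,g_n)$.

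\begin{lem}\label{l:ghost}
Let $\varphi\in\cO(Z)$ and $d\varphi=p^n\theta$. Then $\varphi=w_n(g)$ for some $g\in W_{n+1}(\cO(Z))$. For any such $g$ one has, modulo $p$,
\begin{equation}\label{e:ghost}
C^i\theta=\sum_{j=0}^{n-i}g_j^{p^{n-i-j}-1}dg_j,\qquad0\le i\le n .
\end{equation}
\end{lem}

\begin{proof}
If $\varphi=w_n(g)$ then \eqref{e:ghost} is clear for $i=0$. The other cases follow from $C(dh)=0$ and $C(h^{p^m-1}dh)=h^{p^{m-1}-1}dh$.

We construct $g$ by induction, starting from $n=0$. Write $\varphi=w_{n-1}(h)$. The form $p^{1-n}d\varphi$ vanishes modulo $p$. Applying \eqref{e:ghost} to it with $i=n-1,n-2,\dots,0$, we see that all $dh_j$ vanish modulo $p$. So $h_j\equiv g_j^p$ modulo $p$ for some $g_j$. Then $\varphi\equiv\sum_{j<n}p^jg_j^{p^{n-j}}$ modulo $p^n$, which determines $g_n$.
\end{proof}

\subsection{The $p$-operation and the Cartier operator}\label{ss:p-op}
Let $T$ be a chart with \'etale coordinates $u_1,\dots,u_N$. Since $\rho=p^n\rho'$, the forms
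\[
\theta_i:=p^{-n}\,d(t^*u_i)
\]
are a basis of the $1$-forms on $\Gamma$ relative to $s$. Fix $x\in T(k)$, and let $Z=s^{-1}(x)$. The tangent space of $Z$ at $e=e(x)$ is $\fg_x$. Let $\theta$ be a $k$-linear combination of the forms $\theta_i|_Z$. By Lemma~\ref{l:ghost}, $C^i\theta$ is defined for $i\le n$.

\begin{lem}\label{l:p-op}
The Lie algebra $\fg_x$ is commutative, so \eqref{e:C} defines an operator $C$ on $\fg_x^*$. For $0\le i\le n$ one has $(C^i\theta)(e)=C^i(\theta(e))$.
\end{lem}

\begin{proof}
A section of $\fa$ over $T\otimes k$ gives a right-invariant vector field on $\Gamma\otimes k$ tangent to the fibers of $s$. Call its restriction to $Z$ \emph{invariant}. Invariant fields are stable under brackets and $p$-th powers. They are tangent to $\Aut x\subset Z$ because $\rho\equiv0$ modulo $p$. So evaluation at $e$ takes these operations to the ones in $\fg_x$.

If $D$ is invariant then $\langle\theta,D\rangle$ is the pullback via $t$ of a function on $T\otimes k$. By Lemma~\ref{l:ghost}, such a pullback is a $p^n$-th power on $Z$. Since $\theta$ is closed, it follows that $\langle\theta,[D,D']\rangle=0$ for invariant $D,D'$. This proves commutativity.

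It remains to show that
\begin{equation}\label{e:iterate}
\langle C^i\theta,D\rangle^{p^i}=\langle\theta,D^{p^i}\rangle
\end{equation}
for invariant $D$ and $i\le n$. Suppose this holds for some $i<n$. The right side is a $p^n$-th power, so $\langle C^i\theta,D\rangle$ is a $p$-th power. Now Cartier's formula
$\langle C\eta,D\rangle^p=\langle\eta,D^p\rangle-D^{p-1}\langle\eta,D\rangle$
(see \cite[\S7.1]{Katz}) gives $\langle C^{i+1}\theta,D\rangle^p=\langle C^i\theta,D^p\rangle$. Raising to the power $p^i$, we get \eqref{e:iterate} for $i+1$.
\end{proof}

\section{Formulation of the main theorem}\label{s:main}
\subsection{Recollections on local acyclicity}\label{ss:ULA}
A morphism of finite presentation $Y\to B$ is called \emph{ULA} if the constant sheaf $\Lambda$ is universally locally acyclic over $B$. It is \emph{ULA at} a point if it is ULA on a neighborhood of that point. We use the following facts; see \cite{De} and \cite[Thm.~1.6]{HS}.

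(a) Being ULA is stable under base change and is local on $Y$ and $B$ for the smooth topology. So it makes sense for stacks. A smooth morphism is ULA, and so is a ULA morphism followed by a smooth one.

(b) If $Y'\to Y$ is a universal homeomorphism, then $Y'$ is ULA over $B$ if and only if $Y$ is.

(c) Universally locally acyclic complexes are stable under cones and proper direct images.

(d) Being ULA can be checked after a proper surjective base change.

(e) Suppose that for every map $\Spec V\to B$, where $V$ is a complete valuation ring of rank one with algebraically closed fraction field, $Y_V\to\Spec V$ is ULA at the closed points of its special fiber. Then $Y\to B$ is ULA.

\subsection{The theorem}
Let $\sX$ be a stack of level $n$, let $S$ be a smooth $\BZ_p$-scheme, and let $f:S\to\sX$ be a morphism. For $x\in S(k)$ put $\fg=\fg_{f(x)}$ and $\kappa=\beta\circ df:T_xS\to\fg$. Let $\mathcal N\subset\fg^*$ be the annihilator of the image of $\kappa$.

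\begin{thm}\label{t:main}
Suppose that
\begin{equation}\label{e:condition}
C^{n-1}\vartheta\text{ and }C^n\vartheta\text{ are linearly independent for all nonzero }\vartheta\in\mathcal N .
\end{equation}
Then $f$ is ULA at $x$.
\end{thm}

The proof occupies \S\ref{s:deducing}--\ref{s:key}.

\begin{cor}\label{c:nearby}
If \eqref{e:condition} holds then for every sheaf $\cF$ of $\Lambda$-modules on $\sX\otimes\bar\BQ_p$, the map $f^*R\Psi\cF\to R\Psi f^*\cF$ is an isomorphism near $x$.
\end{cor}

\begin{proof}
Pullback by a locally acyclic morphism commutes with direct image under an open immersion \cite[Appendix, 2.10]{De}. Apply this to the inclusion of the generic fiber over each finite extension of $\BQ_p$, and pass to the limit.
\end{proof}

By \S\ref{sss:BT}, Theorem~\ref{t:intro} follows from Theorem~\ref{t:main} and Corollary~\ref{c:nearby}, the latter being applied to the regular representation of $GL(d,\BZ/p^n\BZ)$.

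\subsubsection{The case $n=1$}
Here \eqref{e:condition} says that $\mathcal N$ contains no $C$-stable line. Every nonzero $C$-stable subspace contains such a line. So the condition means that the image of $\kappa$ generates $\fg$ as a restricted Lie algebra, i.e., it is not tangent to any proper subgroup scheme of the fiber of $\Lau_1(\sX)$. Equivalently, $\mathcal N$ meets the Cartier dual of this fiber, embedded in $\fg^*$ as in \cite[\S2.4]{Dr}, only in the reduced point $0$.

\subsubsection{All levels at once}
Write $\fg=\fg_{\rm mult}\oplus\fg_{\rm nil}$, where the $p$-operation is bijective on the first summand and nilpotent on the second. Suppose that the image of $\kappa$ projects onto $\fg_{\rm nil}$ and that its intersection with $\fg_{\rm mult}$ generates $\fg_{\rm mult}$. Then $\mathcal N$ injects into $\fg_{\rm mult}^*$, and its image contains no $C$-stable line. So \eqref{e:condition} holds whatever $n$ is. If $\fg_{\rm nil}=0$, it suffices to have one tangent vector whose coordinates in a basis fixed by the $p$-operation are linearly independent over $\BF_p$.

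\subsection{Three examples where the condition fails}\label{ss:examples}
(i) \emph{A vector fixed by $C$.} Let $p>2$. Map a neighborhood of $0\in\BA^1$ to $B\mu_p$ using the unit $1+y^2$. The fiber is $y^2=z^p-1$. Its projective model has genus $(p-1)/2$ and specializes to a rational curve whose only singularity is a cusp at $y=0$. So $f$ is not ULA at $0$.

(ii) \emph{A vector killed by $C$.} A supersingular point $\Spec\BZ_p\to\BT_1^{2,1}$ is not ULA, since it is not open on the special fibers.

(iii) \emph{For $n=2$ it is not enough to generate $\fg$.} Let $\sX$ be the product of $B\mu_{p^2}$ and the quotient of $\BA^1$ from \S\ref{sss:other}(iii). Define $f$ near $0\in\BA^1$ by $y\mapsto(1+y,y)$. The image of $\kappa$ generates $\fg$, and the fiber of $f$ over the base point is $z^{p^2}=1+p^2w$. Let $\zeta$ be a primitive $p$-th root of unity. The function $\tau=(z^p-1)/(\zeta-1)$ satisfies a monic equation which reduces at $w=0$ to $\tau^p=\tau$. This splits the Milnor fiber at $w=0$ into $p$ nonempty open parts. So $f$ is not ULA.

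\section{Deducing Theorem~\ref{t:main} from the key proposition}\label{s:deducing}
\subsection{The key proposition}
Let $B$ be a smooth $\BZ_p$-scheme and $Z$ a smooth $B$-scheme. Let $\varphi\in\cO(Z)$ be such that $d_{Z/B}\varphi=p^n\theta$. Call a point $z\in Z(k)$ \emph{good} if, on the geometric fiber of $Z\to B$ through $z$, the covectors $(C^i\theta)(z)$ and $(C^{i+1}\theta)(z)$ are linearly independent for each $i$ with $0\le i<n$.

\begin{prop}\label{p:key}
The hypersurface $\varphi=0$ is ULA over $B$ at each of its good points.
\end{prop}

This will be proved in \S\ref{s:key}.

\subsection{Reduction to hypersurfaces}
\begin{lem}\label{l:Cayley}
Let $X$ be smooth over a scheme $B$. Let $Y\subset X$ be defined by equations $E_1=\dots=E_c=0$, and let $y\in Y$. Define $I\subset X\times\BP^{c-1}$ by the equation $\sum\xi_iE_i=0$. If $I\to B$ is ULA at all points of $\{y\}\times\BP^{c-1}$, then $Y\to B$ is ULA at $y$.
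\end{lem}

\begin{proof}
The projection $\pi:I\to X$ is proper, so after shrinking $X$ we can assume that $I$ is ULA over $B$. The fibers of $\pi$ equal $\BP^{c-1}$ over $Y$ and are hyperplanes elsewhere. So the powers of the hyperplane class give an exact triangle
\[
\bigoplus_{i=0}^{c-2}\Lambda_X(-i)[-2i]\to R\pi_*\Lambda_I\to\Lambda_Y(1-c)[2-2c].
\]
Now use \S\ref{ss:ULA}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
If the rank $N$ is zero then $f$ is smooth at $x$, so let $N>0$. After replacing $S$ by an \'etale neighborhood of $x$, we lift $f$ to $a:S\to T$, where $T$ is a chart with \'etale coordinates $u_1,\dots,u_N$. Consider $X=S\times\Gamma$ as a smooth $T$-scheme via $s$, and put
\[
E_i=t^*u_i-a^*u_i,\qquad y=(x,e(a(x))).
\]
The base change of $f$ to $T$ is open in the zero locus of the $E_i$, and it contains $y$. By \S\ref{ss:ULA}(a) and Lemma~\ref{l:Cayley}, it suffices to prove that the hypersurface $I=\{\sum\xi_iE_i=0\}$ is ULA over $T$ at $(y,\xi)$ for every $\xi\in\BP^{N-1}(k)$.

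Put $\theta=\sum\xi_i\theta_i$ and $\vartheta=\theta(e)\in\fg^*$, using the notation of \S\ref{ss:p-op}. Then $\vartheta\ne0$. By \S\ref{sss:Bockstein}, $\vartheta\circ\kappa$ is the differential of $\sum\xi_ia^*u_i$ at $x$.

If $\vartheta\notin\mathcal N$ then the equation of $I$ has a nonzero derivative along $S$. So $I$ is smooth over $T$ at $(y,\xi)$.

Suppose that $\vartheta\in\mathcal N$. Let $P\subset\BP^{N-1}$ be a standard affine open containing $\xi$, and put
\[
B=S\times T\times P,\qquad Z=S\times\Gamma\times P,\qquad\varphi=\sum\xi_iE_i ,
\]
where the $\xi_i$ are now viewed as functions on $P$. Then $d_{Z/B}\varphi=p^n\sum\xi_i\theta_i$. Since $C$ preserves linear dependence, \eqref{e:condition} implies that $C^i\vartheta$ and $C^{i+1}\vartheta$ are independent for all $i<n$. By Lemma~\ref{l:p-op}, the point $(y,\xi)$ is good. By Proposition~\ref{p:key}, $I$ is ULA over $B$ at this point. Finally, $B$ is smooth over $T$. \qed

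\section{Proof of Proposition~\ref{p:key}}\label{s:key}
\subsection{The idea}
The curve $u^p+ph=0$ has a non-reduced special fiber, but after a finite base change it is universally homeomorphic to a line. Up to a universal homeomorphism, we will replace the equation $\varphi=0$ by $n$ equations of this shape. Then we will apply Lemma~\ref{l:Cayley} once more.

\begin{lem}\label{l:model}
Let $R$ be a $\BZ_p$-algebra, and let $\delta\in R$ divide $p$. Then the curve $u^p+\delta h=0$ in $\BA^2_R$ is ULA over $R$.
\end{lem}

\begin{proof}
By \S\ref{ss:ULA}(d), we can assume that $\delta=\gamma^p$. The formulas $u=\gamma v$, $h=-v^p$ define a finite morphism from $\BA^1_R$ to the curve. It is bijective on geometric points. This is clear where $\gamma\ne0$. Where $\gamma=0$ the characteristic is $p$, so $v\mapsto-v^p$ is bijective. Thus the morphism is a universal homeomorphism.
\end{proof}

\subsection{Passing to a valuation ring}
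\subsubsection{Goodness is an open condition}
We can assume that $B$ and $Z$ are affine. Let $A_0$ be the perfection of $\cO(B)/p$. Since $B$ is smooth, the map $\cO(B)\to A_0$ lifts to $W(A_0)$. By Lemma~\ref{l:ghost}, the forms $C^i\theta$ on the geometric fibers come from forms on $Z\times_B\Spec A_0$. This scheme is homeomorphic to $Z\otimes\BF_p$, so the good points form an open set.

Shrinking $Z$, we assume that all its points of characteristic $p$ are good and that $\theta$ vanishes nowhere. Let $Y$ be the hypersurface $\varphi=0$. We will check the criterion of \S\ref{ss:ULA}(e).

\subsubsection{The equation as a ghost component}
Let $\Spec V\to B$ be as in \S\ref{ss:ULA}(e). If $p$ is invertible in $V$ then $Y_V$ is smooth. So suppose that the residue field $k$ has characteristic $p$, and fix $z\in Y_V(k)$.

There is a surjection $A=W(V^\flat)\to V$, where $V^\flat$ is the tilt of $V$ (and $V^\flat=V$ in characteristic $p$). The ring $A$ is henselian local and complete with respect to the kernel. By smoothness, we can lift $\cO(B)\to V$ to $A$ and then lift $z$ to $\tilde z\in Z_A(A)$.

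By Lemma~\ref{l:ghost}, $\varphi=w_n(g)$ on $Z_A$. Replacing $g$ by the Witt vector difference $g-g(\tilde z)$, we get $\varphi=\varphi(\tilde z)+w_n(g)$ with $g(\tilde z)=0$. The image of $\varphi(\tilde z)$ in $V$ equals $c^{p^n}$ for some $c$ in the maximal ideal. Restrict to $Z_V$ and add the Teichm\"uller vector $[c]$ to $g$; this does not change $g$ on $Z_k$. We now have
\[
\varphi=w_n(g)\ \text{ on }Z_V,\qquad g_0(z)=\dots=g_n(z)=0 .
\]
By \eqref{e:ghost}, $dg_j(z)=(C^{n-j}\theta)(z)$. Since $z$ is good,
\begin{equation}\label{e:independent}
dg_j(z)\text{ and }dg_{j+1}(z)\text{ are linearly independent for }0\le j<n .
\end{equation}

If $V$ has characteristic $p$ then $\varphi=g_0^{p^n}$, so near $z$ the scheme $Y_V$ is a nilpotent thickening of a smooth one, and we are done. From now on $V$ has mixed characteristic.

\subsection{Replacing one equation by $n$ equations}
Choose $\eta_0,\dots,\eta_{n-1}\in V$ with $\eta_j^{p^{n-1-j}}=p$. If $i<j$ then $\eta_j/\eta_i$ lies in the maximal ideal. Let $Z^\sharp=Z_V\times\BA^{n-1}$, with coordinates $y_1,\dots,y_{n-1}$ on the second factor. Put $y_n=0$ and $z^\sharp=(z,0)$.

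Define Witt vectors $g^{(j)}$ of length $n-j+1$ on $Z^\sharp$, for $0\le j\le n-1$, by
\[
g^{(0)}=g,\qquad g^{(j+1)}=[\,y_{j+1}-g^{(j)}_1\,]+(g^{(j)}_1,\dots,g^{(j)}_{n-j}).
\]
For $0\le j\le n-1$ put
\[
u_j=g_0^{(j)},\qquad h_j=g^{(j)}_1-y_{j+1},\qquad E_j=u_j^p+\eta_jh_j .
\]
All these functions vanish at $z^\sharp$. To first order, Witt addition at the origin is componentwise addition. So in the cotangent space of the special fiber at $z^\sharp$ we have
\begin{equation}\label{e:differentials}
du_0=dg_0,\qquad du_j=dy_j\ \ (j>0),\qquad dh_j=dg_{j+1}-dy_{j+1}.
\end{equation}

\begin{lem}\label{l:homeo}
The subscheme $Y^\sharp=\{E_0=\dots=E_{n-1}=0\}\subset Z^\sharp$ maps to $Y_V$ by a universal homeomorphism.
\end{lem}

\begin{proof}
Define $Y^{(j)}\subset Z_V\times\BA^j$ by $E_0=\dots=E_{j-1}=w_{n-j}(g^{(j)})=0$. Then $Y^{(0)}=Y_V$ and $Y^{(n-1)}=Y^\sharp$. Let $j<n-1$ and $m=n-j$. We have
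\begin{equation}\label{e:monic}
w_{m-1}(g^{(j+1)})=(y_{j+1}-g_1^{(j)})^{p^{m-1}}+w_{m-1}(g_1^{(j)},\dots,g_m^{(j)}).
\end{equation}
The equation $E_j=0$ implies $u_j^{p^m}=p\,(y_{j+1}-g_1^{(j)})^{p^{m-1}}$, and therefore $w_m(g^{(j)})=p\,w_{m-1}(g^{(j+1)})$. So $Y^{(j+1)}$ maps to $Y^{(j)}$. This map is finite because \eqref{e:monic} is monic in $y_{j+1}$.

It is also bijective on geometric points. In characteristic $0$, the equation $E_j=0$ determines $y_{j+1}$, and then \eqref{e:monic} vanishes automatically. In characteristic $p$, the last equation of $Y^{(j)}$ says that $u_j=0$, while the two equations replacing it say that $u_j=y_{j+1}=0$.
\end{proof}

By Lemmas~\ref{l:homeo} and \ref{l:Cayley}, it remains to show that the hypersurface
\[
I=\Big\{\sum\xi_jE_j=0\Big\}\subset Z^\sharp\times\BP^{n-1}
\]
is ULA over $\BP^{n-1}_V$ at all points above $z^\sharp$.

\subsection{Linear combinations of the equations}
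\subsubsection{A cover of $\BP^{n-1}_V$}
Let $P'\subset\BP^{n-1}_V\times\BP^{n-1}_V$ be the scheme of pairs $(\alpha,\beta)$ such that
\begin{equation}\label{e:P'}
\alpha_i^p\beta_j=(\eta_j/\eta_i)\,\alpha_j^p\beta_i\quad\text{for }i<j .
\end{equation}
Map $P'$ to $\BP^{n-1}_V$ by $\xi_j=\alpha_j^p$. This morphism is proper and surjective on the generic fiber, hence surjective. Let $I'$ be the base change of $I$ to $P'$. By properness and \S\ref{ss:ULA}(d), it suffices to show that $I'\to P'$ is ULA at $(z^\sharp,\alpha,\beta)$ for each $(\alpha,\beta)\in P'(k)$.

Locally on $P'$, view $\alpha$ and $\beta$ as unimodular vectors of functions. By \eqref{e:P'}, there is a function $\delta$ such that $\alpha_j^p\eta_j=\delta\beta_j$ for all $j$. Some $\alpha_j$ is invertible, so $\delta$ divides $\eta_j$, and we can write $p=\delta\delta'$. Put $U=\sum\alpha_ju_j$. Then $\sum\alpha_j^pu_j^p=U^p+pQ$, where $Q$ is a form of degree $p$ in the $u_j$. So the equation of $I'$ is
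\begin{equation}\label{e:UH}
U^p+\delta H=0,\qquad H:=\sum\beta_jh_j+\delta'Q .
\end{equation}

\begin{lem}\label{l:UH}
The differentials of $U$ and $H$ relative to $P'$ are linearly independent at $(z^\sharp,\alpha,\beta)$.
\end{lem}

\begin{proof}
At this point $dU=\sum\alpha_jdu_j$ and $dH=\sum\beta_jdh_j$. By \eqref{e:independent} and \eqref{e:differentials}, $dU\ne0$. Suppose that $dH=\lambda\,dU$. Let $m$ be the least index with $\alpha_m\ne0$. Equations \eqref{e:P'} show that $\beta_j=0$ for $j>m$. Comparing the coefficients of $dy_j$ for $1\le j<m$, we get $\beta_j=0$ for $j<m-1$. Now compare the components in the cotangent space of $Z_k$. We get
\[
\beta_{m-1}\,dg_m+\beta_m\,dg_{m+1}=0\ \text{ if }m>0,\qquad\beta_0\,dg_1=\lambda\alpha_0\,dg_0\ \text{ if }m=0 .
\]
In both cases \eqref{e:independent} gives $\beta=0$, which is impossible.
\end{proof}

\subsubsection{End of the proof}
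By Lemma~\ref{l:UH}, the morphism $(U,H):Z^\sharp\times_VP'\to\BA^2_{P'}$ is smooth at our point. By \eqref{e:UH}, $I'$ is the preimage of the curve from Lemma~\ref{l:model}. So $I'$ is ULA over $P'$ at this point. \qed

\section{The moduli space of curves}\label{s:curves}
In this section $p>2$.

\subsection{The condition in terms of quadrics}\label{ss:quadrics}
Let $X$ be a smooth projective curve over $k$ of genus $g$ and $p$-rank $f$. Put $\Omega=H^0(X,\omega_X)$. The $p$-operation on the Lie algebra of the Jacobian is adjoint to the Cartier operator $C$ on $\Omega$. So by \S\ref{sss:BT} and \S\ref{sss:other}(i), for the morphism $\sM_g\to\sP_n$ we have
\[
\fg^*=\operatorname{Sym}^2\Omega,\qquad C(s\cdot s')=Cs\cdot Cs',\qquad\mathcal N=\Ker\big(\operatorname{Sym}^2\Omega\to H^0(X,\omega_X^2)\big).
\]
Thus $\mathcal N$ is the space of quadrics containing the canonical image of $X$.

Let $L=L(X)\subset\Omega$ be the space of logarithmic forms, i.e., of forms fixed by $C$. It has dimension $f$ over $\BF_p$, and $\Omega=(L\otimes k)\oplus\Omega_{\rm nil}$ with $C$ nilpotent on $\Omega_{\rm nil}$. Hence
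\begin{equation}\label{e:Sym}
\fg^*=(\operatorname{Sym}^2L\otimes k)\oplus\Omega_{\rm nil}\cdot\Omega .
\end{equation}
A $C$-stable line in $\fg^*$ either is spanned by an element of $\operatorname{Sym}^2L$ or lies in $(\Ker C)\cdot\Omega$. Recall that the $a$-number of $X$ is the dimension of $\Ker C\subset\Omega$.

\subsection{Logarithmic forms on a generic curve}
Let $\sM_g^f$ be the stratum of $p$-rank $f$.

\begin{lem}\label{l:generic}
Let $X$ be generic in a component of $\sM_g^f$.

(a) The map $\operatorname{Sym}^2L\to H^0(X,\omega_X^2)$ is injective.

(b) Suppose that $f=g-1$, and let $s_0$ span $\Omega_{\rm nil}$. Then no nonzero element of $\operatorname{Sym}^2L$ maps into $s_0\Omega$.
\end{lem}

\begin{proof}
We treat both statements together, putting $s_0=0$ in case (a). They are clear if $f=0$ or $g=1$. Otherwise we use induction on $f$. By \cite[Lemmas~3.2(c) and 3.3]{AP}, $X$ specializes to a nodal curve $X_0$ obtained by gluing a generic pair of points $P,Q$ on a curve $X'$ which is generic in a component of $\sM_{g-1}^{f-1}$.

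Since the $p$-rank does not drop, $L(X)$ specializes isomorphically to $L(X_0)=L(X')\oplus\BF_ps$, where $s$ has simple poles at $P$ and $Q$. In case (b) we normalize $s_0$ so that it specializes to the corresponding form on $X'$. Multiplication by this form is injective on $X_0$, so $s_0\Omega$ specializes to $s_0H^0(X_0,\omega_{X_0})$. Thus a counterexample on $X$ gives a relation
\[
\alpha s^2+ss'+\chi=s_0(\beta s+s'')
\]
on $X'$, where $\beta\in k$, the form $s''$ is regular, and the triple $(\alpha,s',\chi)\in\BF_p\oplus L(X')\oplus\operatorname{Sym}^2L(X')$ is nonzero.

The double poles show that $\alpha=0$. The simple poles show that $s'-\beta s_0$ vanishes at $P$ and $Q$. Suppose that $s'\ne0$. In case (a), $s'$ does not vanish at the generic point $P$. In case (b), $s'/s_0$ is non-constant because $Cs'=s'$ and $Cs_0=0$, so its values at $P$ and $Q$ differ. Therefore $s'=0$, and then $\beta s_0=0$. We are left with $\chi=s_0s''$, so $\chi=0$ by induction. This is a contradiction.
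\end{proof}

\subsection{Proof of Theorem~\ref{t:curves}}
We apply Theorem~\ref{t:main} to an \'etale chart of $\sM_g$. A product of two nonzero forms on $X$ is nonzero, so $\mathcal N$ contains no nonzero decomposable element.

In cases (i) and (ii), $\Ker C$ has dimension $\le1$, so $\mathcal N\cap(\Ker C)\cdot\Omega=0$. Also $\mathcal N\cap\operatorname{Sym}^2L=0$: in case (i) because a binary quadratic form over $k$ is decomposable, and in case (ii) by Lemma~\ref{l:generic}(a). By \S\ref{ss:quadrics}, $\mathcal N$ contains no $C$-stable line.

In case (iii), let $\vartheta\in\mathcal N$ be nonzero, and let $\vartheta_L$ be its component in the first summand of \eqref{e:Sym}. The second summand consists of decomposable elements, so $\vartheta_L\ne0$. By Lemma~\ref{l:generic}, $\vartheta_L$ is not proportional to an element of $\operatorname{Sym}^2L$. So $\vartheta_L$ and $C\vartheta_L$ are independent. Since $C$ is bijective on the first summand, $C^{n-1}\vartheta$ and $C^n\vartheta$ are independent for every $n$. \qed

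\subsubsection{Remarks}
(i) The assumption on the $a$-number in Theorem~\ref{t:curves}(ii) is automatic for $f\ge g-3$ by \cite{Pr}.

(ii) If the $a$-number is $\ge4$ then $(\Ker C)\cdot\Omega$ has dimension $\ge4g-6>3g-3$. So it meets $\mathcal N$, and \eqref{e:condition} fails. We do not know whether $\sM_g\to\sP_n$ can be ULA at such a curve.

\end{document}
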